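\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lin}{\operatorname{lin}}
\begin{document}

\title{Closed forms of least degree for sums of $C$-finite sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene and Wilf proved that a sum
\[\sum_{j=0}^{n-1}F_1(a_1n+b_1j+c_1)\cdots F_k(a_kn+b_kj+c_k)\]
of products of $C$-finite sequences is a combination of monomials in the $F_i$ with
coefficients that are polynomials in $n$. Their bound for the degree grows with the
multiplicities of the characteristic roots. We show that, with suitable monomials, linear
coefficients always suffice, that they can be chosen independently of the initial
conditions, and that no sign conditions on the $a_i$ and $b_i$ are needed. For the original
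monomials we find the exact degree, and we find the exact order of the recurrence that the
sum satisfies, both for generic initial conditions. We then treat $d$-fold sums over the
dilates of a lattice polytope. Whatever the multiplicities, the degree needed is at most the
largest dimension of a face on which a certain product of roots is constant, and so at most
$d$. For every polytope and every choice of recurrences, this bound is attained for some
choice of strict and weak inequalities in the range of summation. We also give an exact
criterion for the least degree of an individual sum.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The principal theorem of Greene and Wilf \cite{gw} may be paraphrased as follows.
\begin{quotation}
{\small For $1\le i\le k$, let $F_i$ satisfy a linear recurrence with constant coefficients,
of minimal order $D(i)$, whose roots have multiplicity at most $\Delta(i)+1$. If all $a_i$ and
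$a_i+b_i$ are nonnegative, then
\begin{equation}\label{eq:single}
f(n)=\sum_{j=0}^{n-1}\prod_{i=1}^kF_i(a_in+b_ij+c_i)
\end{equation}
is a linear combination of the products
\[\prod_iF_i((a_i+b_i)n+s_i)\quad\mbox{and}\quad\psi_s(n)\prod_iF_i(a_in+s_i),\]
where $0\le s_i<D(i)$ and the $\psi_s$ are polynomials of degree at most
$1+\sum_{a_i=0}\Delta(i)$. The $\psi_s$ are constants if no product $\prod_i r_i^{b_i}$ of roots
is equal to $1$.}
\end{quotation}
They show by the example $F(m)=m^p$ that this degree can occur. They also prove that when all
$a_i$ vanish the coefficients do not depend on the initial conditions, apart from an additive
polynomial in $n$. Indefinite sums with this independence property had been studied by Russell
\cite{ru}. Later, Hou and Xin \cite{hx} gave a faster algorithm for the same class of sums.

Our aim is to find out how large the polynomial coefficients really have to be, both for
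(\ref{eq:single}) and for multiple sums. It turns out that the multiplicities of the roots
matter only because the supply of monomials above is too small.

For example, let $U$ and $V$ be any two solutions of $F(m+2)=4F(m+1)-4F(m)$. With the
monomials above, their convolution needs quadratic coefficients in general. Nevertheless
\begin{equation}\label{eq:intro}
\begin{split}
12\sum_{j=0}^{n-1}U(j)V(n-j)={}&n\bigl(5U(n)V(0)+8U(0)V(n)-U(-n)V(2n)\bigr)\\
&+U(n+1)V(-1)-7U(n)V(0)\\
&-U(1)V(n-1)+7U(0)V(n),
\end{split}
\end{equation}
as we will see in Section 3.1. One new monomial, $U(-n)V(2n)$, has made the coefficients
linear, and the same coefficients serve for all $U$ and $V$.

Throughout, $K$ is a subfield of $\C$, and $p_1,\dots,p_k\in K[t]$ are monic polynomials with
nonzero constant terms and degrees $D(i)\ge1$. We let $F_i$ be a complex solution of the
recurrence with characteristic polynomial $p_i$. The recurrence can be run backwards, so $F_i$
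is defined on all of $\Z$, and we allow $a=(a_i)$, $b=(b_i)$ and $c=(c_i)$ to be arbitrary integer
vectors. For $w\in\Z^k$, a \textit{monomial of slope $w$} is a product
\[F_1(w_1n+s_1)\cdots F_k(w_kn+s_k),\qquad 0\le s_i<D(i).\]
A \textit{closed form} for $f$ is an expression of $f(n)$, valid for all large $n$, as a finite
linear combination of monomials with polynomials in $n$ as coefficients. Its \textit{degree} is
the largest degree of these polynomials. It is \textit{universal} if the same polynomials
serve for all solutions $F_1,\dots,F_k$ of the given recurrences.

A \textit{root tuple} is a vector $r=(r_1,\dots,r_k)$ with $p_i(r_i)=0$ for all $i$. When $r$ is
understood, $e_i$ denotes the multiplicity of $r_i$ in $p_i$. We write
\[r^w=\prod_ir_i^{w_i},\qquad \|w\|_r=\sum_{i:\,w_i\ne0}(e_i-1),\qquad
\Delta(i)=\max_r\,(e_i-1).\]
Put $\nu=0$ if no root tuple has $r^b=1$, and otherwise put
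$\nu=1+\max\{\|b\|_r: r^b=1\}$. Our first result says exactly which universal closed forms can
be built from the slopes $a+\tau b$.

\begin{theorem}\label{th:single}
Let $J$ be a finite set of integers containing $0$ and $1$, and let $\delta_\tau\ge0$ be an
integer for each $\tau\in J$. The sum (\ref{eq:single}) has a universal closed form
\[f(n)=\sum_{\tau\in J}\sum_s\psi_{\tau,s}(n)\prod_{i=1}^kF_i((a_i+\tau b_i)n+s_i),
\qquad\deg\psi_{\tau,s}\le\delta_\tau,\]
if and only if $\sum_{\tau\in J}\delta_\tau\ge\nu$. In that case there is one that holds for all
$n\ge0$ and has all of its coefficients in $K$.
\end{theorem}

Taking $|J|\ge\nu$ and all $\delta_\tau=1$, we see that \textit{every sum of the form
(\ref{eq:single}) has a universal closed form with linear coefficients}. Taking $J=\{0,1\}$, we
see that the independence property holds for definite sums too, with the original monomials,
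and that the least degree of such a universal closed form is $\lceil\nu/2\rceil$.

The next theorem stays in the setting of \cite{gw}: the slopes are $a$ and $a+b$, and the
coefficients may depend on the initial conditions. For a root tuple with $r^b=1$, let
\[H_r=\sum(e_i-1),\qquad\Pi_r(x)=\prod(a_i+b_ix)^{e_i-1},\]
both taken over the $i$ with $(a_i,b_i)\ne(0,0)$. Put $\kappa_r=H_r+1$ if
$\int_0^1\Pi_r(x)\,dx\ne0$, and $\kappa_r=H_r$ otherwise. Under the sign conditions of \cite{gw}
the integral is always positive. For $\lambda\in\C$ and $w\in\Z^k$ define
\[\kappa(\lambda)=\max\{\kappa_r:r^b=1,\ r^a=\lambda\},\qquad
\mu_w(\lambda)=\max\{\|w\|_r:r^w=\lambda\},\]
where the maximum of the empty set is $-\infty$. A statement holds for \textit{generic} initial
conditions if it holds outside a proper algebraic subset of the space of initial conditions.

\begin{theorem}\label{th:exact}
Suppose that $p_i$ is the minimal polynomial of $F_i$ for each $i$, and let $f$ be the sum
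(\ref{eq:single}).
\begin{enumerate}
\item[(a)] Let $\delta_0,\delta_1\ge0$. If
\[\kappa(\lambda)\le\max\{\delta_0+\mu_a(\lambda),\ \delta_1+\mu_{a+b}(\lambda)\}
\quad\mbox{for all }\lambda,\]
then $f$ has a closed form, valid for $n\ge0$, with coefficients of degree at most $\delta_0$ on
the monomials of slope $a$ and at most $\delta_1$ on those of slope $a+b$, and no other terms.
\item[(b)] The sum $f$ satisfies the recurrence with characteristic polynomial
\[\prod_\lambda(t-\lambda)^{1+\max\{\kappa(\lambda),\,\mu_a(\lambda),\,\mu_{a+b}(\lambda)\}},\]
where $\lambda$ runs over the distinct numbers of the form $r^a$ or $r^{a+b}$.
\item[(c)] For generic initial conditions, the condition in (a) is necessary and the
recurrence in (b) is minimal.
\end{enumerate}
\end{theorem}

The theorem of Greene and Wilf concerns the case $\delta_1=0$. Thus the bound
$1+\sum_{a_i=0}\Delta(i)$ can be replaced by
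\begin{equation}\label{eq:psi}
\max\Bigl(\{0\}\cup\{\kappa(\lambda)-\mu_a(\lambda):\kappa(\lambda)>\mu_{a+b}(\lambda)\}\Bigr),
\end{equation}
and by nothing smaller. The number (\ref{eq:psi}) never exceeds their bound, since
$\kappa_r-\|a\|_r\le1+\sum_{a_i=0}(e_i-1)$. Likewise, part (b) replaces their upper bounds for
the order of $f$ by its generic value.

More generally, we will consider the $d$-fold sums
\begin{equation}\label{eq:multi}
f(n)=\sum_{\substack{j\in\Z^d\\ Mj\le nu+u'}}\ \prod_{i=1}^kF_i(a_in+b_i\cdot j+c_i),
\end{equation}
in which now $b_i\in\Z^d$, $M$ is an integer matrix, and $u,u'$ are integer vectors. We assume
that $P=\{x\in\R^d:Mx\le u\}$ is a nonempty bounded polytope with integer vertices. Let $B$ be
the matrix with rows $b_i$, and put $L(x)=a+Bx$. If every entry of $u'$ is $0$ or $-1$, we call
$u'$ a \textit{boundary convention}. The sum then runs over $nP$, with some of the defining
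inequalities made strict. For instance, (\ref{eq:single}) has $P=[0,1]$ and one strict
inequality.

The faces of $P$ include $P$ itself and its vertices. For a face $G$, let $\lin G$ be the linear
space parallel to $G$. We say that $G$ is \textit{resonant} for the root tuple $r$ if
\[r^{Bx}=1\quad\mbox{for all }x\in\Z^d\cap\lin G.\]
Vertices are always resonant. Let $\rho$ be the largest dimension of a face that is resonant
for some root tuple. Then $\rho\le d$, and $\rho$ does not depend on the multiplicities of the
roots. Our main result is the following.

\begin{theorem}\label{th:main}
Let $N_0=\max\{1,\sum_i\Delta(i)\}$, and let $W$ be the finite set of points
$v_0+\sum_{l=1}^{N_0}(v_l-v_0)$, where the $v_l$ are vertices of $P$, not necessarily distinct.
\begin{enumerate}
\item[(a)] The sum (\ref{eq:multi}) has a universal closed form of degree at most $\rho$, with
slopes $L(x)$, $x\in W$, and coefficients in $K$. It holds for $n\ge n_0$, where $n_0$ depends
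only on $M,u,u'$, and $n_0=1$ if $u'$ is a boundary convention.
\item[(b)] For every choice of $M,u,a,B,c$ and $p_1,\dots,p_k$, there is a boundary convention
$u'$ for which (\ref{eq:multi}) has no universal closed form of degree less than $\rho$,
whatever slopes are used.
\end{enumerate}
\end{theorem}

If the vertices of $P$ are only rational, with common denominator $q$, then part (a) applies
on each residue class of $n$ modulo $q$, with $qP$ in place of $P$ and with the same $\rho$. So
it covers every bounded range of summation given by linear inequalities in $j$ and $n$ with
integer coefficients.

It is natural to ask whether $\rho$ is the least degree for each sum separately, and in
particular for the closed polytope, $u'=0$. We will prove that for closed polytopes this is so
when $d\le2$, and for nested sums of any depth. It is false for a certain triple sum. Theorem
\ref{th:rees} determines the least degree in every case.

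That lattice point sums of exponentials over $nP$ are exponential polynomials in $n$ is well
known, and follows from Brion's formula \cite{br}. We use the recurrence for these sums
given by Jochemko \cite{jo}. The closest relative of our decomposition by faces (Lemma
\ref{lem:faces}) is Peterson's degenerate Brion formula \cite{pe}, which is based on the
Euler--Maclaurin formula of Berline and Vergne \cite{bv}. Peterson's formula is indexed by the
faces on which a character has finite order. The sharp bound requires the smaller family of
faces on which it is trivial (see Section 7.1), and we obtain this by summation by parts. The
count $\sum\delta_\tau\ge\nu$ in Theorem \ref{th:single} is the familiar one from Hermite
interpolation \cite{he} and the quadrature rules derived from it.

The paper is arranged as follows. Section 2 proves Theorems \ref{th:single} and \ref{th:exact},
and sets up the tools for the general case. Section 3 gives examples of single sums. Theorem
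\ref{th:main} is proved in Section 4. Section 5 finds the least degree of an individual sum.
Section 6 considers what can be done using only the slopes $L(v)$ at the vertices, which are
the direct analogues of $a$ and $a+b$. Section 7 gives examples of multiple sums and describes
the computation.

\section{Proofs in the case of single sums}
We first move the problem into the finite-dimensional algebra
\[R=\C[t_1,\dots,t_k]/(p_1(t_1),\dots,p_k(t_k)).\]
The $t_i$ are units of $R$, and the products $t^s=\prod t_i^{s_i}$ with $0\le s_i<D(i)$ form a
basis. Given solutions $F=(F_1,\dots,F_k)$, the recurrences say that
\[\Phi_F(t^m)=F_1(m_1)\cdots F_k(m_k)\qquad(m\in\Z^k)\]
is a well-defined linear functional on $R$. Taking unit vectors as initial conditions, we
obtain the basis dual to the $t^s$. Hence only $0$ is killed by every $\Phi_F$. We have
$f(n)=\Phi_F(\sigma(n))$, where
\[\sigma(n)=\sum_jt^{an+Bj+c},\]
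and $j$ has the same range as in (\ref{eq:single}) or (\ref{eq:multi}). For a single sum,
$Bj=jb$.

By the Chinese remainder theorem, $R$ is the direct product over all root tuples of the local
algebras $R_r=\C[t_1,\dots,t_k]/((t_i-r_i)^{e_i}:1\le i\le k)$. In $R_r$ the series
$y_i=\log(t_i/r_i)$ terminates, and
\[R_r=\C[y_1,\dots,y_k]/(y_1^{e_1},\dots,y_k^{e_k}),\qquad t^w=r^w\exp(w\cdot y).\]
By the multinomial theorem,
\begin{equation}\label{eq:nil}
(w\cdot y)^h\ne0\mbox{ in }R_r\quad\mbox{if and only if}\quad h\le\|w\|_r.
\end{equation}

\begin{lemma}\label{lem:local}
Fix a finite set of slopes, a degree bound for each slope, and a range of $n$. The sum $f$ has
a universal closed form of this shape if and only if in every $R_r$ there is an identity
\begin{equation}\label{eq:univ}
\sigma(n)=\sum_w\psi_w(n)\,t^{nw},
\end{equation}
with polynomials $\psi_w\in R_r[n]$ that obey the degree bounds. The closed form can then be
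chosen with coefficients in $K$.
\end{lemma}

\noindent{\bf Proof: }Identities (\ref{eq:univ}) in all of the factors $R_r$ amount to one
such identity in $R$. There we write $\psi_w=\sum_s\psi_{w,s}t^s$ and apply $\Phi_F$, to get a
universal closed form. The converse holds because the $\Phi_F$ separate the points of $R$.
Finally, $\sigma(n)$ and $t^{nw+s}$ have coordinates in $K$ with respect to the basis $t^s$. So we
may apply a $K$-linear projection of $\C$ onto $K$ to the coefficients of the $\psi_{w,s}$. $\Box$

\smallskip
The next lemma is the reason why multiplicities can be made harmless: it trades powers of $n$
for new slopes. We use multi-index notation. A polynomial \textit{vanishes to order $\delta$} at a
point if all its derivatives of order less than $\delta$ vanish there.

\begin{lemma}\label{lem:trade}
Let $z_1,\dots,z_g\in R_r$ be such that every product of $N+1$ of them, with repetitions allowed,
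is zero. Let $J\subset\Z^g$ be finite, and let integers $\delta_\tau\ge0$ $(\tau\in J)$ be such that
no nonzero polynomial of degree at most $N$ in $g$ variables vanishes to order $\delta_\tau$ at
every $\tau\in J$. Let $\eta\ge0$, and let $q_\alpha\in R_r[n]$ have degree at most $\eta+|\alpha|$. Then
\[\sum_{|\alpha|\le N}q_\alpha(n)z^\alpha=\sum_{\tau\in J}\psi_\tau(n)\exp(n\,\tau\cdot z)\]
for some $\psi_\tau\in R_r[n]$ with $\deg\psi_\tau\le\eta+\delta_\tau-1$.
\end{lemma}

\noindent{\bf Proof: }The algebra $A=\C[Z_1,\dots,Z_g]/(Z_1,\dots,Z_g)^{N+1}$ is dual to the
space of polynomials $q$ of degree at most $N$, under the pairing
$\langle\phi,q\rangle=(\phi(\partial)q)(0)$. By Taylor's formula,
\[\langle Z^\beta\exp(\tau\cdot Z),q\rangle=(\partial^\beta q)(\tau).\]
So the hypothesis says that the elements $Z^\beta\exp(\tau\cdot Z)$ with $\tau\in J$ and
$|\beta|<\delta_\tau$ span $A$. Substituting $Z=nz$, we find that each $(nz)^\alpha$ is a linear
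combination, with constant coefficients, of the corresponding $(nz)^\beta\exp(n\,\tau\cdot z)$.
Now a term $n^hz^\alpha$ with $h\le\eta+|\alpha|$ can be factored as
$n^{h'}z^{\alpha'}(nz)^{\alpha''}$ with $0\le h'\le\eta$. Expanding the last factor as just
described gives the result. $\Box$

\smallskip
\noindent{\bf Proof of Theorem \ref{th:single}: }Suppose that $\sum\delta_\tau\ge\nu$, and work in
$R_r$. If $r^b\ne1$, then $t^b-1$ is a unit and
\begin{equation}\label{eq:geom}
\sigma(n)=t^c(t^b-1)^{-1}\bigl(t^{n(a+b)}-t^{na}\bigr),
\end{equation}
which has the required shape. If $r^b=1$, put $z=b\cdot y$. Then $t^b=\exp z$, and $z^\nu=0$ by
(\ref{eq:nil}). Hence
\[\sigma(n)=t^{na+c}\sum_{h=0}^{\nu-1}\frac{z^h}{h!}\sum_{j=0}^{n-1}j^h,\]
where the inner sum is a polynomial in $n$ of degree $h+1$. A nonzero polynomial of degree at
most $\nu-1$ cannot have $\sum\delta_\tau$ zeros, counted with multiplicity. So Lemma
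\ref{lem:trade} applies with $g=1$, $N=\nu-1$ and $\eta=1$. Since
$t^{na}\exp(n\tau z)=t^{n(a+\tau b)}$, it gives (\ref{eq:univ}) with $\deg\psi_\tau\le\delta_\tau$.
Lemma \ref{lem:local} completes this direction.

Conversely, suppose that there is a universal closed form with $h=\sum\delta_\tau<\nu$. Choose
$r$ with $r^b=1$ and $\|b\|_r\ge h$, and put $\lambda=r^a$. Make a list in which each $\tau$ occurs
$\delta_\tau$ times. Divide it into sublists $J_1,\dots,J_k$, where $J_i$ has at most $e_i-1$
members and is empty if $b_i=0$. Since the closed form is universal, we may test it at each
$n$ on solutions that depend on $n$. We take
\[F_i(m)=r_i^m\prod_{\tau\in J_i}\frac{m-(a_i+\tau b_i)n}{b_i}.\]
The summand of (\ref{eq:single}) is then
$r^c\lambda^n\prod_i\prod_{\tau\in J_i}(j-\tau n+c_i/b_i)$, so
\[\lambda^{-n}f(n)=r^cn^{h+1}\int_0^1\prod_{\tau\in J}(x-\tau)^{\delta_\tau}\,dx+O(n^h).\]
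The integrand has no zero in $(0,1)$, so the integral is not zero. On the other hand, a
monomial of slope $a+\tau'b$ equals
\[r^s\lambda^n\prod_i\prod_{\tau\in J_i}\bigl((\tau'-\tau)n+s_i/b_i\bigr)
=\lambda^n\,O(n^{h-\delta_{\tau'}}).\]
The closed form therefore gives $\lambda^{-n}f(n)=O(n^h)$, a contradiction. $\Box$

\smallskip
For the proof of Theorem \ref{th:exact}, recall that an \textit{exponential polynomial} is a
finite sum $\sum_\lambda Q_\lambda(n)\lambda^n$, with distinct nonzero $\lambda$ and polynomials
$Q_\lambda$. Its values for large $n$ determine the $Q_\lambda$. We call $\deg Q_\lambda$ its
\textit{degree at $\lambda$}. In the scalar case its minimal recurrence has characteristic
polynomial $\prod_{Q_\lambda\ne0}(t-\lambda)^{1+\deg Q_\lambda}$.

\begin{lemma}\label{lem:span}
{\rm (a)} If each $p_i$ is the minimal polynomial of $F_i$, then the monomials of slope $w$, with
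coefficients of degree at most $\delta$, span the same space as the functions $n^h\lambda^n$ with
$0\le h\le\delta+\mu_w(\lambda)$.

{\rm (b)} If $\sigma$ is an exponential polynomial with values in $R$, then at each $\lambda$ the
degree of $f=\Phi_F(\sigma)$ is at most that of $\sigma$. For generic initial conditions these
degrees are all equal.
\end{lemma}

\noindent{\bf Proof: }(a) As in \cite{gw}, minimality implies that the shifts $F_i(m+s_i)$,
$0\le s_i<D(i)$, span all solutions of the $i$th recurrence. So the monomials of slope $w$ span
the same space as the products $\prod_i(w_in)^{h_i}r_i^{w_in}$ with $0\le h_i<e_i$, where $0^0=1$.
The nonzero products are multiples of $n^h(r^w)^n$, and for a given $r$ the exponent $h$ takes
every value from $0$ to $\|w\|_r$.

(b) If $C\in R$ is a leading coefficient of $\sigma$, then $\Phi_F(C)$ is a nonzero multilinear
form in the initial conditions of $F_1,\dots,F_k$. There are finitely many such forms to
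consider. $\Box$

\smallskip
\noindent{\bf Proof of Theorem \ref{th:exact}: }By Lemma \ref{lem:span}, all three parts follow
once we know that $\sigma$ has degree exactly
\begin{equation}\label{eq:degsigma}
\max\{\kappa(\lambda),\mu_a(\lambda),\mu_{a+b}(\lambda)\}
\end{equation}
at each $\lambda$. This degree is the largest of the degrees in the factors $R_r$.

If $r^b\ne1$, then (\ref{eq:geom}) and (\ref{eq:nil}) show that in $R_r$ the degree is $\|a\|_r$ at
$r^a$ and $\|a+b\|_r$ at $r^{a+b}$. If $r^b=1$, then in $R_r$
\[\sigma(n)=t^c(r^a)^n\sum_{0\le\alpha_i<e_i}\frac{y^\alpha}{\alpha!}
\sum_{j=0}^{n-1}\prod_i(a_in+b_ij)^{\alpha_i}.\]
We claim that the degree at $r^a$ is $\kappa_r$. Since $\kappa_r\ge H_r\ge\|a\|_r,\|a+b\|_r$, this
will prove (\ref{eq:degsigma}).

The inner sum vanishes if $\alpha_i>0$ for some $i$ with $a_i=b_i=0$. Otherwise it is a polynomial
in $n$ of degree at most $|\alpha|+1$, in which the coefficient of $n^{|\alpha|+1}$ is
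$\int_0^1\prod_i(a_i+b_ix)^{\alpha_i}dx$. The largest such $|\alpha|$ is $H_r$, and it occurs for just
one $\alpha$. This proves the claim when $\int_0^1\Pi_r\ne0$.

Now suppose that $\int_0^1\Pi_r=0$, so that the degree is at most $H_r$. Then $\Pi_r$ is not
constant. Let $\theta_1,\dots,\theta_m$ be its distinct zeros, which are real. Each
$\Pi_r/(x-\theta_l)$ is a constant multiple of one of the integrands with $|\alpha|=H_r-1$. So if
the degree were less than $H_r$, all of the $\Pi_r/(x-\theta_l)$ would have integral zero as well.
Put $\omega=\prod_l(x-\theta_l)$. The polynomials $\omega$ and $\omega/(x-\theta_l)$ span all
polynomials of degree at most $m$, so $\Pi_r/\omega$ would be orthogonal on $[0,1]$ to all of
these. But $\Pi_r/\omega$ has at most $m$ distinct zeros. Multiplying it by $x-\theta$ for each
zero $\theta$ of odd multiplicity gives a nonzero polynomial that does not change sign, and its
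integral cannot vanish. Hence the degree is $H_r$. $\Box$

\section{Examples}
\subsection{A convolution with a double root}
In (\ref{eq:intro}) we have $p_1=p_2=(t-2)^2$, $a=(0,1)$ and $b=(1,-1)$, so $\nu=3$. By Theorem
\ref{th:single} there is a universal closed form with linear coefficients and $J=\{-1,0,1\}$. To
obtain it, observe that
\[12\sum_{j=0}^{n-1}g(j)=n\bigl(5g(n)+8g(0)-g(-n)\bigr)+g(n+1)-7g(n)-g(1)+7g(0)\]
holds for $g(j)=1,j,j^2$. For fixed $n$ the function $g(j)=U(j)V(n-j)$ is a quadratic polynomial
in $j$, and (\ref{eq:intro}) follows. The recurrence can be used to bring the shifts into the
range $0\le s_i\le1$.

A negative slope cannot be avoided here. If $U(m)=V(m)=m2^m$, then $f(n)=2^n(n^3-n)/6$, and only
slopes with $w_1+w_2=1$ can contribute to it. The nonnegative ones are $(1,0)$ and $(0,1)$. Their
monomials are $2^n$ times polynomials of degree at most $1$, so they need quadratic coefficients.

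\subsection{A Fibonacci convolution}
Let $U$ and $V$ satisfy the Fibonacci recurrence, and take $a$ and $b$ as above. Now $\nu=1$. The
element $t_1-t_2$ is $0$ in two of the four factors of $R$ and $\pm\sqrt5$ in the other two.
Therefore
\[5\sigma(n)=n\bigl(5-(t_1-t_2)^2\bigr)t_2^n+t_2(t_1-t_2)(t_1^n-t_2^n).\]
Reducing by $t_i^2=t_i+1$ and applying $\Phi_F$, we get the universal identity
\begin{align*}
5\sum_{j=0}^{n-1}U(j)V(n-j)={}&n\bigl(3U(0)-U(1)\bigr)V(n)+n\bigl(2U(1)-U(0)\bigr)V(n+1)\\
&+U(n+1)V(1)-U(n)\bigl(V(0)+V(1)\bigr)\\
&+U(0)V(n)+\bigl(U(0)-U(1)\bigr)V(n+1).
\end{align*}
For the Fibonacci numbers themselves the right side becomes the familiar
$n(2F(n+1)-F(n))-F(n)$.

\subsection{The original monomials}
For the sum $\sum_{j<n}F(j)$ with $p_1=(t-1)(t-2)^{p+1}$, the bound of \cite{gw} is $p+1$. Here
$\kappa(1)=1$ and $\mu_a(1)=\mu_{a+b}(1)=0$, so the exact value (\ref{eq:psi}) is $1$.

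Next take $\sum_{j<n}F_1(n+j)F_2(2n-j)$ with $p_1=(t-1)(t-4)^2$ and $p_2=(t-1)(t-\frac12)$. The only
root tuple with $r^b=1$ is $(1,1)$, and $\kappa(1)=1$. The tuple $(4,\frac12)$ gives $\mu_a(1)=1$, so
(\ref{eq:psi}) is $0$. Thus the polynomials $\psi_s$ can be constants even though a product
$r^b$ is equal to $1$. By Theorem \ref{th:single}, these constants must depend on the initial
conditions.

Finally, the integral in the definition of $\kappa_r$ can vanish once the sign conditions are
dropped. For $\sum_{j<n}F(2j-n)$ with $p_1=(t-1)^2$ we have $\Pi_r(x)=2x-1$ and $\kappa_r=1$. Indeed
the sum is $nF(-1)$, which is linear and not quadratic in $n$.

\section{The general case of multiple sums}
We now prove Theorem \ref{th:main}. The plan is to sum by parts until only resonant faces
remain, and then to apply Lemma \ref{lem:trade} on each of them. Let $E$ denote the shift
$n\mapsto n+1$. We will use the following result \cite[Theorem 1.1]{jo}.

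\begin{theorem}[Jochemko]\label{th:jo}
Let $G\subset\R^d$ be a polytope with integer vertices, and let $Q\subset\R^d$ be any polytope. The
sequence of Laurent polynomials $\sum_{j\in(nG+Q)\cap\Z^d}X^j$, $n\ge0$, is annihilated by
$\prod_v(E-X^v)$, where $v$ runs over the vertices of $G$.
\end{theorem}

By a \textit{system} we mean a triple $\Sigma=(M,u,u')$ of integer data such that $Mx\le0$ only for
$x=0$. It defines the bounded sets $P_n=\{x:Mx\le nu+u'\}$ and the \textit{limit}
$\{x:Mx\le u\}$. The data of (\ref{eq:multi}) form a system, and adding inequalities to a system
gives another one. An equation counts as two inequalities.

\begin{lemma}\label{lem:mink}
For each system, with limit $G$, there is an $n_1\ge1$ such that either $P_n$ is empty for all
$n\ge n_1$, or else $G$ and $P_{n_1}$ are nonempty and $P_n=(n-n_1)G+P_{n_1}$ for all $n\ge n_1$.
\end{lemma}

\noindent{\bf Proof: }A vertex of $P_n$ is obtained by turning $d$ independent inequalities into
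equations. So it is one of finitely many points $nv+v'$, with $v$ and $v'$ independent of $n$.
Whether such a point lies in $P_n$ is decided by linear inequalities in $n$, and we choose $n_1$ so
that the answers do not change for $n\ge n_1$. If all answers are negative, $P_n$ is empty. If
$nv+v'\in P_n$ for $n\ge n_1$, then $v\in G$, and
\[nv+v'=(n-n_1)v+(n_1v+v')\in(n-n_1)G+P_{n_1}.\]
Hence this convex set contains $P_n$. The opposite inclusion follows by adding inequalities.
$\Box$

\smallskip
We also need to relate boundary conventions to faces. For a set $S$ of rows of $M$, let $f_S$ be
the sum (\ref{eq:multi}) with $u'$ equal to $-1$ on $S$ and $0$ elsewhere. Let $G_S$ be the subset of
$P$ on which the rows in $S$ hold with equality, and let $g_S$ be the sum of the same summand over
$nG_S\cap\Z^d$. Each $G_S$ is a face or is empty, and every face occurs. By inclusion and
exclusion, for $n\ge1$,
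\begin{equation}\label{eq:ie}
f_S=\sum_{S'\subseteq S}(-1)^{|S'|}g_{S'},\qquad g_S=\sum_{S'\subseteq S}(-1)^{|S'|}f_{S'}.
\end{equation}
The same relations hold for the corresponding sums in $R$.

Put $n_0=1$ if $u'$ is a boundary convention, and otherwise let $n_0$ be the number $n_1$ of Lemma
\ref{lem:mink}. By Theorem \ref{th:jo}, together with (\ref{eq:ie}) in the first case and Lemma
\ref{lem:mink} in the second,
\begin{equation}\label{eq:rec}
\prod_{v}\bigl(E-t^{L(v)}\bigr)\,\sigma(n)=0\qquad(n\ge n_0),
\end{equation}
where $v$ runs over the vertices of $P$.

Now fix a root tuple $r$. For each face $G$ that is resonant for $r$, of dimension $g$, choose
affinely independent vertices $v_G,v_1,\dots,v_g$ of $G$. Put $\beta_l=v_l-v_G$, and define
$z_G=(z_1,\dots,z_g)$ in $R_r$ by $z_l=(B\beta_l)\cdot y$. Resonance gives
\begin{equation}\label{eq:z}
t^{B\xi}=\exp(\xi_1z_1+\cdots+\xi_gz_g)\quad\mbox{whenever }\xi=\sum_l\xi_l\beta_l\in\Z^d.
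\end{equation}
The $z_l$ involve only those $y_i$ for which the coordinate $L_i$ of $L$ is not constant on $G$. So
every product of $N(r,G)+1$ of them is zero, where
\[N(r,G)=\sum\{e_i-1:L_i\mbox{ is not constant on }G\}.\]

\begin{lemma}\label{lem:faces}
For $n\ge n_0$ we have, in $R_r$,
\begin{equation}\label{eq:faces}
\sigma(n)=\sum_Gt^{nL(v_G)}\sum_{|\alpha|\le N(r,G)}q_{G,\alpha}(n)\,z_G^\alpha,
\end{equation}
where $G$ runs over the faces that are resonant for $r$, and $q_{G,\alpha}\in R_r[n]$ has degree at
most $\dim G+|\alpha|$.
\end{lemma}

\noindent{\bf Proof: }Each side of (\ref{eq:faces}) is annihilated, for $n\ge n_0$, by a power of
the operator in (\ref{eq:rec}). That operator has an invertible constant term, so the
recurrence can be run backwards. It is therefore enough to prove (\ref{eq:faces}) for large $n$.

For a system $\Sigma$ put $T_\Sigma(n)=\sum_{j\in P_n\cap\Z^d}t^{Bj}$. If the limit of $\Sigma$ is empty,
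then $T_\Sigma(n)=0$ for large $n$, by Lemma \ref{lem:mink}. We show that if the limit is a face $G$
of $P$, then $t^{na}T_\Sigma(n)$ has the form of the right side of (\ref{eq:faces}) for large $n$. We
use induction on $\dim G$, and we write $\Sigma=(M,u,u')$ for the system at hand.

Suppose first that $G$ is not resonant. Choose $x\in\Z^d\cap\lin G$ with $r^{Bx}\ne1$. Translating
the range of summation by $x$ gives
\begin{equation}\label{eq:parts}
(t^{Bx}-1)\,T_{(M,u,u')}=T_{(M,u,u'+Mx)}-T_{(M,u,u')}.
\end{equation}
We pass from $u'$ to $u'+Mx$ by changing one entry at a time by $\pm1$. Only rows $M_l$ with
$M_lx\ne0$ are involved, and these are not constant on $G$. A step between the values $m-1$ and $m$
in row $l$ adds or removes the lattice points that satisfy the other inequalities and the
equation $M_lj=nu_l+m$. These are the lattice points of a system with limit
$\{x'\in G:M_lx'=u_l\}$, which is empty or a proper face of $G$. Since $t^{Bx}-1$ is a unit of $R_r$,
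the induction hypothesis finishes this case.

Suppose next that $G$ is resonant. This includes the case $\dim G=0$. Write $v=v_G$, $g=\dim G$ and
$N=N(r,G)$. Let $I$ be the set of rows that hold with equality throughout $G$, so that
$\lin G=\ker M_I$. If $M_Ix\le0$, then a small step in the direction $x$ from a relative interior
point of $G$ stays in $G$, and so $x\in\ker M_I$. Thus the polyhedron $\{x:M_Ix\le u'_I\}$ has
recession cone $\ker M_I$ if it is nonempty, and $M_Ix$ is bounded on it. For $j\in P_n\cap\Z^d$ the
point $j-nv$ lies in this polyhedron. Hence $M_I(j-nv)$ lies in a finite set that does not depend
on $n$.

Splitting the sum according to this value, we may assume that the system includes the
equations $M_I(j-nv)=M_Ij_0$ for a fixed $j_0\in\Z^d$. They do not change the limit. Then
$j=nv+j_0+\xi$ with $\xi\in\Z^d\cap\lin G$. By Lemma \ref{lem:mink}, either the sum is empty for
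large $n$, or $\xi$ runs over the lattice points of $(n-n_1)(G-v)+Q$ for a fixed polytope
$Q\subset\lin G$. By (\ref{eq:z}),
\[t^{na}T_\Sigma(n)=t^{nL(v)+Bj_0}\sum_{|\alpha|\le N}q_\alpha(n)z_G^\alpha,\qquad
q_\alpha(n)=\frac1{\alpha!}\sum_\xi\xi_1^{\alpha_1}\cdots\xi_g^{\alpha_g}.\]
The points $\xi$ lie in a ball of radius $O(n)$ in a lattice of rank $g$, so
$q_\alpha(n)=O(n^{g+|\alpha|})$. It remains to see that $q_\alpha$ is a polynomial for large $n$.

Apply Theorem \ref{th:jo} to $G-v$ and $Q$. Substitute $X^\xi\mapsto\exp(\sum\xi_lZ_l)$, with values
in $\C[Z_1,\dots,Z_g]/(Z_1,\dots,Z_g)^{N+1}$. We find that $\sum_\alpha q_\alpha(n)Z^\alpha$ is
annihilated by an operator that is congruent to $(E-1)^m$ modulo $(Z_1,\dots,Z_g)$, where $m$ is
the number of vertices of $G$. This operator divides $(E-1)^{m(N+1)}$, so each $q_\alpha$ is
eventually a polynomial. $\Box$

\smallskip
\noindent{\bf Proof of Theorem \ref{th:main}: }(a) Fix $r$, and consider the term of
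(\ref{eq:faces}) that belongs to $G$. Let $g=\dim G$ and $N=N(r,G)$, so that $N\le N_0$, and put
\begin{equation}\label{eq:nodes}
J=\{\tau\in\Z^g:\tau_l\ge0,\ \tau_1+\cdots+\tau_g\le N\}.
\end{equation}
By Newton's interpolation formula, a polynomial of degree at most $N$ that vanishes on $J$ is
zero. Hence Lemma \ref{lem:trade} applies with $\eta=g$ and all $\delta_\tau=1$. By (\ref{eq:z}), it
expresses our term as a combination of the elements
\[t^{nL(v_G)}\exp(n\,\tau\cdot z_G)=t^{nL(v_G+\sum\tau_l\beta_l)}\qquad(\tau\in J),\]
with coefficients of degree at most $g\le\rho$. The points $v_G+\sum\tau_l\beta_l$ lie in $W$, so Lemma
\ref{lem:local} gives the result.

(b) Let $G=G_S$ have dimension $\rho$ and be resonant for $r$. We test with the solutions
\begin{equation}\label{eq:test}
F_i(m)=r_i^m.
\end{equation}
Every monomial, of any slope, is now a constant times an exponential. So a sum with a universal
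closed form of degree less than $\rho$ becomes, for large $n$, an exponential polynomial of degree
less than $\rho$ at every $\lambda$. If this were so for every boundary convention, then by
(\ref{eq:ie}) it would be so for $g_S$. But
\[g_S(n)=r^c\bigl(r^{L(v_G)}\bigr)^n\,|nG\cap\Z^d|,\]
and by Ehrhart's theorem the last factor is a polynomial of degree exactly $\rho$. $\Box$

\section{Least degree: individual sums}
We now fix $u'$ too, and ask for the least degree of a universal closed form when all slopes are
allowed. The answer depends on the multiplicative relations among the roots. For a root tuple
$r$, let
\[\Gamma_r=\{\gamma\in\Z^k:r^\gamma=1\},\]
and let $I_r$ be the ideal of $R_r$ generated by the linear forms $\gamma\cdot y$ with
$\gamma\in\Gamma_r$. For each of the distinct numbers $\lambda=r^{L(v)}$, with $v$ a vertex of $P$,
choose one slope $w_\lambda$ with $r^{w_\lambda}=\lambda$. Since
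$\lambda^n=t^{nw_\lambda}\exp(-n\,w_\lambda\cdot y)$, Lemma \ref{lem:faces} shows that in $R_r$
\[\sigma(n)=\sum_\lambda t^{nw_\lambda}\sum_{h\ge0}C_{r,\lambda,h}\,n^h\qquad(n\ge n_0).\]
The elements $C_{r,\lambda,h}\in R_r$ are uniquely determined, and only finitely many are nonzero.

\begin{theorem}\label{th:rees}
Let $\delta\ge0$. The sum (\ref{eq:multi}) has a universal closed form of degree at most $\delta$ if
and only if
\[C_{r,\lambda,h}\in I_r^{\,h-\delta}\quad\mbox{for all $r$, all $\lambda$, and all $h>\delta$.}\]
\end{theorem}

\noindent{\bf Proof: }Suppose that (\ref{eq:univ}) holds in $R_r$ with $\deg\psi_w\le\delta$. The
terms that contribute at $\lambda$ are those with $w=w_\lambda+\gamma$ and $\gamma\in\Gamma_r$. For them
$t^{nw}=t^{nw_\lambda}\exp(n\,\gamma\cdot y)$. The coefficient of $n^h$ in the last factor lies in
$I_r^h$, so the coefficient of $n^h$ in $\psi_w(n)\exp(n\,\gamma\cdot y)$ lies in $I_r^{h-\delta}$ when
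$h>\delta$.

Conversely, let $\gamma_1,\dots,\gamma_g$ be a basis of $\Gamma_r$. The elements $z_l=\gamma_l\cdot y$
generate $I_r$, and every product of $N_0+1$ of them is zero. The hypothesis says that
$\sum_hC_{r,\lambda,h}n^h$ can be written as $\sum_\alpha q_\alpha(n)z^\alpha$ with
$\deg q_\alpha\le\delta+|\alpha|$. Apply Lemma \ref{lem:trade} with $\eta=\delta$, $N=N_0$, the set
(\ref{eq:nodes}), and all $\delta_\tau=1$. Since $\exp(n\,\tau\cdot z)=t^{n\sum\tau_l\gamma_l}$, we obtain
(\ref{eq:univ}) with degree at most $\delta$, and Lemma \ref{lem:local} applies. $\Box$

\smallskip
For algebraic roots the lattices $\Gamma_r$ can be computed (see \cite{kz}), so this criterion is
effective. In two important cases the answer is simply $\rho$. Recall that a $d$-dimensional
lattice simplex is \textit{unimodular} if the edge vectors at a vertex form a basis of $\Z^d$. The
nested sums over $0\le j_1\le\cdots\le j_d\le n$ are of this type.

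\begin{theorem}\label{th:closed}
Let $u'=0$. If $P$ is a unimodular simplex, or if $d\le2$, then the least degree of a universal
closed form for (\ref{eq:multi}) is exactly $\rho$.
\end{theorem}

\noindent{\bf Proof: }Choose $r$ with a resonant face of dimension $\rho$, and use the solutions
(\ref{eq:test}). We may assume that $\rho>0$, and it suffices to show that $f$ has degree at least
$\rho$ at some $\lambda$.

If $P$ is a unimodular simplex, each lattice point of $nP$ is uniquely of the form $\sum_vm_vv$, with
integers $m_v\ge0$ whose sum is $n$. Therefore
\[\sum_{n\ge0}f(n)X^n=r^c\prod_v\bigl(1-r^{L(v)}X\bigr)^{-1}.\]
The $\rho+1$ vertices of the resonant face give the same value of $r^{L(v)}$, so there is a pole of
order at least $\rho+1$, as required.

Now let $d\le2$. If $\rho=\dim P$, then $P$ is resonant, and we argue as in the proof of Theorem
\ref{th:main}(b). The case that remains is that of a polygon with $\rho=1$. Put $\chi(x)=r^{Bx}$,
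which is not identically $1$ on $\Z^2$, and put $T(n)=\sum_{j\in nP\cap\Z^2}\chi(j)$. We must show that
$T$ has degree $1$ somewhere. We may assume that $M$ has one row for each edge, and that the rows
are primitive vectors.

Choose $x$ with $\chi(x)\ne1$, and use (\ref{eq:parts}) with $t$ replaced by $r$. It expresses
$(\chi(x)-1)T(n)$ as a signed sum over slices parallel to the edges. By Lemma \ref{lem:faces},
applied to an edge in place of $P$, the slices along nonresonant edges have degree at most $0$.

Let $G$ be a resonant edge, with row $M_l$ and lattice length $|G|$. There is a number $\zeta_G\ne1$
such that $\chi(x')=\zeta_G^{M_lx'}$ for all $x'\in\Z^2$. For large $n$, a slice on the line
$M_lj=nu_l+m$ has $|G|n$ lattice points, up to an additive constant, and $\chi$ takes the value
$\chi(v_G)^n\zeta_G^m$ at each of them. Put $h=M_lx$. We add the slices with $1\le m\le h$ if $h\ge0$,
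and remove those with $h<m\le0$ if $h<0$. In both cases the signed sum of the $\zeta_G^m$ is
\[\zeta_G\,\frac{\zeta_G^h-1}{\zeta_G-1}=\zeta_G\,\frac{\chi(x)-1}{\zeta_G-1}.\]
It follows that the coefficient of $n\lambda^n$ in $T(n)$ is
\begin{equation}\label{eq:edges}
\sum_G|G|\,\frac{\zeta_G}{\zeta_G-1},
\end{equation}
summed over the resonant edges with $\chi(v_G)=\lambda$.

Choose $\lambda$ so that this sum has at least one term. If it has only one, it is not zero.
Suppose that two edges $G$ and $G'$ occur. Then $\chi=1$ at the lattice vectors parallel to $G$ or
to $G'$, and at $v_G-v_{G'}$. These vectors span $\R^2$, so $\chi$ has finite order and every
$|\zeta_G|=1$. Each $\zeta_G/(\zeta_G-1)$ then has real part $\frac12$, and again (\ref{eq:edges}) is
not zero. $\Box$

\smallskip
Section 7.3 shows that the condition $d\le2$ cannot be weakened to $d\le3$.

\section{Least degree: monomials at the vertices}
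The slopes $a$ and $a+b$ of \cite{gw} are the values of $L$ at the vertices of $[0,1]$. In this
section we allow only \textit{vertex monomials}, that is, monomials of slope $L(v)$ with $v$ a
vertex of $P$. The multiplicities now do matter. We call $(r,G)$ a \textit{resonant pair} if $G$ is
resonant for $r$.

\begin{theorem}\label{th:vertexuniv}
For $n\ge n_0$, the sum (\ref{eq:multi}) has a universal closed form in vertex monomials, with
coefficients in $K$, whose degree is at most the maximum over all resonant pairs of
\[g+\left\lfloor\frac{gN}{g+1}\right\rfloor,\qquad\mbox{where }g=\dim G\mbox{ and }N=N(r,G).\]
For each $g\ge1$ and $N\ge0$ there is a sum for which the maximum has this value and cannot be
lowered.
\end{theorem}

\noindent{\bf Proof: }Write a nonzero polynomial of degree at most $N$ on $\R^g$ as a form of
degree $N$ in the barycentric coordinates $x_0,\dots,x_g$ of a simplex, and let $x^\alpha$ be one of
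its terms. Its order of vanishing at the $l$th vertex is at most $N-\alpha_l$. These $g+1$ numbers
add up to $gN$, so at some vertex the order is at most $\lfloor gN/(g+1)\rfloor$. We may therefore
apply Lemma \ref{lem:trade} to each term of (\ref{eq:faces}), with $\eta=g$, with $J$ consisting of
$0$ and the unit vectors, and with $\delta_\tau=1+\lfloor gN/(g+1)\rfloor$. The resulting slopes are
$L(v_G),L(v_1),\dots,L(v_g)$, and Lemma \ref{lem:local} gives the bound.

For the last statement, write $N=\alpha_0+\cdots+\alpha_g$ with $0\le\alpha_i\le\lceil N/(g+1)\rceil$.
Consider the sum of $F_0(j_0)\cdots F_g(j_g)$ over nonnegative $j_0,\dots,j_g$ with sum $n$, where
$p_i=(t-1)^{\alpha_i+1}$. The maximum is attained at $G=P$. For $F_i(m)=m^{\alpha_i}$ the sum is a
polynomial of degree $g+N$, while each vertex monomial has degree at most
$\lceil N/(g+1)\rceil$. So some coefficient has degree at least
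$g+N-\lceil N/(g+1)\rceil=g+\lfloor gN/(g+1)\rfloor$. $\Box$

\smallskip
We do not claim that this bound is exact for every polytope. If the coefficients may depend on
the initial conditions, and we impose the analogue of the sign conditions of \cite{gw}, then we
can say more. For a resonant pair put
\[N^*(r,G)=\sum\{e_i-1:L_i\mbox{ is not identically zero on }G\}.\]
For each number $\lambda$ of the form $r^{L(v)}$, with $v$ a vertex, define
\[\kappa_P(\lambda)=\max\bigl(\dim G+N^*(r,G)\bigr),\qquad\mu_P(\lambda)=\max_v\mu_{L(v)}(\lambda),\]
where the first maximum is over the resonant pairs with $r^{L(v_G)}=\lambda$. Since vertices are
resonant, $\kappa_P(\lambda)\ge\mu_P(\lambda)$.

\begin{theorem}\label{th:vertex}
Suppose that $p_i$ is the minimal polynomial of $F_i$ for each $i$. For $n\ge n_0$, the sum
(\ref{eq:multi}) satisfies the recurrence with characteristic polynomial
$\prod_\lambda(t-\lambda)^{1+\kappa_P(\lambda)}$, and it has a closed form in vertex monomials of degree
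at most
\[\max_\lambda\bigl(\kappa_P(\lambda)-\mu_P(\lambda)\bigr).\]
If every $L_i$ is nonnegative on $P$, then for generic initial conditions no recurrence of
smaller order, and no smaller degree, serves for all boundary conventions.
\end{theorem}

\noindent{\bf Proof: }In the term of (\ref{eq:faces}) that belongs to $G$, write
$t^{nL(v_G)}=\lambda^n\exp(n\,L(v_G)\cdot y)$ and expand. Each power $n^h$ is then accompanied by at
least $h-\dim G$ factors $y_i$ such that $L_i$ is not identically zero on $G$. A product of more than
$N^*(r,G)$ such factors vanishes. So $\sigma$ has degree at most $\kappa_P(\lambda)$ at $\lambda$, and the
first two assertions follow from Lemma \ref{lem:span}.

Now suppose that every $L_i\ge0$ on $P$. Fix $\lambda$, and let $(r,G)$, with $G=G_S$, attain
$\kappa_P(\lambda)$. Put $\alpha_i=0$ if $L_i$ vanishes identically on $G$, and $\alpha_i=e_i-1$ otherwise.
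For the solutions $F_i(m)=m^{\alpha_i}r_i^m$ we have
\[g_S(n)=r^c\lambda^n\sum_{j\in nG\cap\Z^d}\ \prod_i\bigl(nL_i(j/n)+c_i\bigr)^{\alpha_i}.\]
As in the proof of Lemma \ref{lem:faces}, the sum on the right is a polynomial for large $n$.
Regarding it as a Riemann sum, we see that its coefficient of $n^{\kappa_P(\lambda)}$ is the integral
of $\prod L_i^{\alpha_i}$ over $G$, with respect to the measure normalized by the lattice. This is
positive. By (\ref{eq:ie}), for some boundary convention $\sigma$ has degree exactly
$\kappa_P(\lambda)$ at $\lambda$. Both optimality statements now follow from Lemma \ref{lem:span}. $\Box$

\section{More examples}
\subsection{An alternating double sum}
Take $k=1$, $F(m)=(-1)^m$, and the summand $F(j_1+j_2)$ on the triangle with vertices $(0,0)$,
$(2,0)$ and $(0,2)$. The character $(-1)^{j_1+j_2}$ has finite order on the whole lattice, and it is
equal to $1$ at all three vertices. However, the hypotenuse is the only resonant face of positive
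dimension. So $\rho=1$, and indeed
\[\sum_{\substack{j_1,j_2\ge0\\ j_1+j_2\le2n}}(-1)^{j_1+j_2}=n+1.\]

\subsection{Nested Fibonacci sums}
Let each $p_i$ be a positive power of $t^2-t-1$, and consider
\[f(n)=\sum_{0\le j_1\le\cdots\le j_d\le n}F_1(j_1)\cdots F_d(j_d).\]
For instance, $F_i(m)$ could be any polynomial in $m$ times the $m$th Fibonacci number. The
values of $r^{L(v)}$ at the vertices are $1,\,r_d,\,r_{d-1}r_d,\,\dots,\,r_1\cdots r_d$. A face of a
unimodular simplex is resonant exactly when these values agree at its vertices. Each $r_i$ is
$\varphi$ or $-1/\varphi$, where $\varphi$ is the golden ratio. A product of such numbers equals $1$
exactly when it has the same even number of factors of each kind. So at most
$1+\lfloor d/4\rfloor$ of the values can agree, and this many do agree if the $r_i$ alternate. By
Theorem \ref{th:closed}, the least degree of a universal closed form is $\lfloor d/4\rfloor$, however
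large the multiplicities may be.

\subsection{A triple sum whose degree is less than $\rho$}
Let $F_1(m)=2^m$ and $F_2(m)=(-\frac12)^m$, and sum $F_1(j_1)F_2(j_2)$ over
\[0\le j_2\le2j_1,\qquad j_3\ge0,\qquad j_1+j_3\le n.\]
Here $P$ is the tetrahedron with vertices $(0,0,0)$, $(0,0,1)$, $(1,0,0)$ and $(1,2,0)$, at which
$r^{L(v)}$ takes the values $1$, $1$, $2$ and $\frac12$. The edge joining the first two vertices is
resonant, so $\rho=1$. But summing first over $j_2$ and $j_3$ gives
\[f(n)=\sum_{m=0}^n(n+1-m)\,\frac{2^{m+1}+2^{-m}}3=\frac{8\cdot2^n+2^{-n}-6}3.\]
Thus
\[3f(n)=8F_1(n)F_2(0)+F_1(n)F_2(2n)-6F_1(0)F_2(0).\]
This closed form has degree $0$, and it is universal because both recurrences have order one.
So the freedom to choose the boundary convention in Theorem \ref{th:main}(b) is needed.

\subsection{Computation}
The closed forms of Theorem \ref{th:main} can be found without computing any roots. Choose
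$\delta\ge0$, and regard (\ref{eq:univ}) as an equation in $R$, with slopes $L(x)$, $x\in W$, and unknown
coefficients of degree at most $\delta$. Since $W$ contains the vertices, (\ref{eq:rec}) shows that
both sides are annihilated by the monic operator $\prod_{x\in W}(E-t^{L(x)})^{\delta+1}$. Hence the
equation holds for all $n\ge n_0$ as soon as it holds for the first $(\delta+1)|W|$ of these values.
This is a finite linear system over $K$. Trying $\delta=0,1,\dots$ in turn, we reach a solution at the
latest when $\delta=\rho$.

For single sums the number $\nu$ of Theorem \ref{th:single} is also available without the roots. By
(\ref{eq:nil}), it is the multiplicity of $1$ as a zero of the minimal polynomial of $t^b\in R$.

Finally, we note that characteristic zero is essential. Over a field of characteristic $p$ the
sequence $F(m)=m^{p-1}$ is $C$-finite, and all of its monomials, like all polynomials in $n$, have
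period $p$. But $f(n)=\sum_{j<n}F(j)$ satisfies $f(n+p)=f(n)-1$, so it has no closed form of any
degree.

\end{document}
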